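\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\qq}{\langle\bar qq\rangle}
\newcommand{\wt}{\widetilde}
\begin{document}

\begin{center}
{\large\bf Analysis of the vector hidden-charm tetraquark states with QCD sum rules:\\ radiative corrections to the perturbative term and the quark condensate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the $\mathcal{O}(\alpha_s)$ corrections to the perturbative term and to the quark condensate term in the QCD sum rules for eight diquark-antidiquark currents with $J^{PC}=1^{-\pm}$. The full dependence on $m_c$ and the gluon exchanges between all six pairs of quark lines are retained. The result is a double integral of logarithms and dilogarithms. To our knowledge, the exchanges between diquark and antidiquark were missing in these channels, and the correction to the quark condensate was unknown for any hidden-charm tetraquark current. The two terms now obey the renormalization group equation through $\mathcal{O}(\alpha_s)$. For the $C-C\gamma_\mu$ type $1^{--}$ current, the mass obtained from the perturbative term alone varies by about $110\,\rm{MeV}$ over $\mu=(1.5-3)\,\rm{GeV}$ at leading order, and by at most about $10\,\rm{MeV}$ after the correction. At the parameters originally used for the $Y(4660)$, we estimate that the new terms raise the predicted mass by $0.3\,\rm{GeV}$. Radiative corrections to the condensates of dimension 4 and higher are not calculated.
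\end{abstract}

\section{Introduction}

The $Y(4360)$ and $Y(4660)$ appear as peaks in the cross section of $e^+e^-\to\pi^+\pi^-\psi'$ measured by the Belle collaboration \cite{Belle}. The charged structures $Z_c(4020)$ and $Z_c(4025)$ were found by the BESIII collaboration in the $\pi h_c$ and $D^*\bar D^*$ systems \cite{BES}. All four have been discussed as tetraquark candidates.

In Ref.~\cite{Wang13}, Wang studied the $C-C\gamma_\mu$ type vector currents with the QCD sum rules \cite{SVZ}, including condensates up to dimension 10. The $c\bar cu\bar d$ masses came out as $4.66^{+0.17}_{-0.10}\,\rm{GeV}$ for $1^{--}$ and $4.57^{+0.12}_{-0.08}\,\rm{GeV}$ for $1^{-+}$, which supports a tetraquark assignment of the $Y(4660)$. Larger sets of currents are treated in Refs.~\cite{ChenZhu,Wang21}. These calculations are of leading order (LO) in $\alpha_s$. Their results depend strongly on the scale of $m_c(\mu)$, which Refs.~\cite{Wang13,Wang21} fix with the empirical formula $\mu=\sqrt{M^2-(2\mathbb{M}_c)^2}$.

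Two earlier works beyond LO are closest to ours. Albuquerque et al.~\cite{Alb} estimated the corrections to the perturbative term up to $\mathcal{O}(\alpha_s^2)$ by assuming that the correlator factorizes into two heavy-light correlators. Wu et al.~\cite{Wu} obtained the next-to-leading order (NLO) perturbative term without this assumption, for the axialvector currents of the $Z_c(3900)$. Both keep the condensates at LO. A recent study of the $Y(4660)$ \cite{Decay} points out that a consistent NLO analysis needs the correction to at least $\qq$ as well.

In this article, we obtain both corrections for all eight currents $J_\mu$ of Ref.~\cite{Wang21}, which include the two of Ref.~\cite{Wang13}. We show that the full correction is a weighted mean of three factorized corrections, one for each way of pairing the quarks. The construction of multiquark correlators from one-line and two-line corrections in coordinate space is due to Groote, K\"orner, Pivovarov and Niinepuu \cite{Groote}, who applied it to massless pentaquark and tetraquark currents. The use of color conservation to distribute the self-energies among pairs is familiar from the dipole formalism \cite{CS}.

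Section 2 contains the derivation of the sum rules, section 3 the checks and numerical estimates, and section 4 the conclusion. The two-quark spectral functions are derived in the Appendix.

\section{QCD sum rules for the vector tetraquark states at NLO}

We start from the correlation functions
\begin{align}
\Pi_{\mu\nu}(p)&=i\int d^4x\,e^{ip\cdot x}\langle0|T\{J_\mu(x)J_\nu^\dagger(0)\}|0\rangle
=\Big(-g_{\mu\nu}+\frac{p_\mu p_\nu}{p^2}\Big)\int\frac{ds\,\rho(s)}{s-p^2}+\cdots,\\
J[\Gamma\otimes\Gamma']&=\frac{\epsilon^{ijk}\epsilon^{imn}}{\sqrt2}\,(u^{jT}C\Gamma c^k)(\bar d^m\Gamma' C\bar c^{nT}),
\end{align}
where the dots include the spin-0 part. With $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$ and $t=\pm1$, the Dirac structures are
\begin{equation}
\A_t=1\otimes\gamma^\mu+t\,\gamma^\mu\otimes1,\qquad
\B_t=\gamma_\nu\otimes\gamma^{\mu\nu}+t\,\gamma^{\mu\nu}\otimes\gamma_\nu ,
\end{equation}
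together with $\wt\A_t$ and $\wt\B_t$. A tilde means $\Gamma\otimes\Gamma'\to\gamma_5\Gamma\otimes\gamma_5\Gamma'$. The neutral partners have charge conjugation $t$. The $J[\A_\pm]$ are the currents of Ref.~\cite{Wang13}. Up to phases, $\A,\wt\A,\B,\wt\B$ are the currents $PA$, $SV$, $\wt VA$, $\wt AV$ of Ref.~\cite{Wang21}.

As in those works, we consider the contraction in which all four quark lines join $0$ and $x$, so $c\bar c$ annihilation is omitted. The light quarks are massless. We denote the pole mass of the $c$ quark by $m$ and its $\overline{MS}$ mass by $\bar m$, and write
\begin{equation}\label{mass}
a=\frac{C_F\alpha_s}{\pi},\qquad L_\mu=\ln\frac{\mu^2}{m^2},\qquad
\bar m=m\Big[1-a\Big(1+\frac34L_\mu\Big)\Big].
\end{equation}

\paragraph{Reduction to pairs.}
At $\mathcal{O}(\alpha_s)$ the gluon touches either one line or two lines. Let $\mathbf{T}_i$ be the color generator of line $i$. The correction is
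\begin{equation}
\delta\Pi=C_F\sum_i\Sigma_i-\sum_{i<j}\langle\mathbf{T}_i\cdot\mathbf{T}_j\rangle E_{ij},
\end{equation}
where the average is taken in the color state of the current. Here $\Sigma_i$ is the self-energy diagram and $E_{ij}$ is the exchange diagram, with the coupling of opposite unit charges. A quark line is an antiquark line of the conjugate field, so the same function $E_{ij}$ describes quark-quark and quark-antiquark exchange.

Define $w_{ij}=-\langle\mathbf{T}_i\cdot\mathbf{T}_j\rangle/C_F$. The current is a color singlet, so $\sum_i\mathbf{T}_i=0$ and $\sum_{j\ne i}w_{ij}=1$. Therefore
\begin{equation}\label{pair}
\delta\Pi=\sum_{i<j}w_{ij}\,C_F\,(\Sigma_i+\Sigma_j+E_{ij}).
\end{equation}
In coordinate space, each term is the gauge invariant correction to a color-singlet meson correlator, multiplied by the two remaining free propagators. Inside the diquark or the antidiquark, $\mathbf{T}_i\cdot\mathbf{T}_j=-\frac23$, so $w_{uc}=w_{\bar d\bar c}=\frac12$. The other four weights are equal by the antisymmetry of the color tensor, and hence equal to $\frac14$.

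Eq.~\eqref{pair} also holds for the coefficient of $\qq$. This coefficient is the forward amplitude on a light quark of zero momentum, averaged over color and Dirac indices. The average closes the cut line with a unit color matrix, which leaves the color algebra unchanged. For the cut line, $\Sigma_i$ is the diagram in which the gluon joins its two ends.

We renormalize the current pair by pair. With a Pauli-Villars regulator for the gluon, the four-dimensional Fierz identities are exact. To each pair we assign the counterterm that turns the corresponding bilinear into its $\overline{MS}$ form, multiplied by $-\mathbf{T}_i\cdot\mathbf{T}_j/C_F$. After renormalization of the mass and of $\qq$, every term in Eq.~\eqref{pair} is finite at $x\ne0$ and contains an ordinary $\overline{MS}$ two-quark correlator. The latter can be calculated with any regulator. Other schemes differ by an $\mathcal{O}(\alpha_s)$ redefinition of the local current.

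\paragraph{The three pairings.}
The six pairs form the pairings $(uc)(\bar d\bar c)$, $(u\bar c)(\bar dc)$ and $(c\bar c)(\bar du)$, with weights $\frac12,\frac14,\frac14$. Apart from color, the current is $(\overline{u^c}\,\Gamma c)(\bar d\,\Gamma'c^c)$. Let $\sigma$ denote the Fierz interchange
\begin{equation}
(\bar\psi_1\Gamma\psi_2)(\bar\psi_3\Gamma'\psi_4)=-\frac14\sum_A(\bar\psi_1\Gamma^A\psi_4)(\bar\psi_3\Gamma'\Gamma_A\Gamma\psi_2),
\end{equation}
where $\Gamma^A$ and $\Gamma_A$ are dual bases of Dirac matrices. For $\A_t$ the last matrix is $\gamma^\mu\Gamma_A+t\Gamma_A\gamma^\mu$, which gives the first line below. The second line follows because $\sigma^2=1$ and $\sigma$ commutes with the tilde:
\begin{align}
\sigma\A_+&=-\tfrac12(\A_++\wt\B_+),&\sigma\A_-&=\tfrac12(\wt\A_--\B_-),\nonumber\\
\sigma\B_+&=\tfrac12(\B_+-3\wt\A_+),&\sigma\B_-&=-\tfrac12(3\A_-+\wt\B_-).\label{fierz}
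\end{align}
Let $\tau$ denote the transposition $\Gamma\to C\Gamma^TC^{-1}$ of the first bilinear. Then
\begin{equation}\label{tau}
\tau\A_t=\A_{-t},\qquad\tau\wt\A_t=\wt\A_t,\qquad\tau\B_t=-\B_t,\qquad\tau\wt\B_t=\wt\B_{-t}.
\end{equation}
A current $J[O]$ has the structures $O$, $\sigma O$ and $\sigma\tau O$ in the three pairings.

\paragraph{Kernels.}
Insert intermediate states $h$ of momentum $k$ into a two-quark correlator, and put $\hat k=k/\sqrt{k^2}$. The couplings of the $0^+$ and $1^-$ states are
\begin{align}
\langle0|\bar\psi_1\psi_2|0^+\rangle&=f_S,&\langle0|\bar\psi_1\gamma^\mu\psi_2|0^+\rangle&=f_L\hat k^\mu,\nonumber\\
\langle0|\bar\psi_1\gamma^\mu\psi_2|1^-\rangle&=f_V\varepsilon^\mu,&
\langle0|\bar\psi_1\gamma^{\mu\nu}\psi_2|1^-\rangle&=f_T(\varepsilon^\mu\hat k^\nu-\varepsilon^\nu\hat k^\mu).
\end{align}
The replacement $\bar\psi_1\to\bar\psi_1\gamma_5$ defines the couplings $\tilde f$ of the $0^-$ and $1^+$ states. Since $\gamma^{\mu\nu}$ is dual to $\gamma_5\gamma^{\mu\nu}$, it also couples to the $1^+$ states, with strength $\tilde f_T$. We define the spectral functions by
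\begin{equation}
\sum_hf_Af_B^*\,\delta(s-k^2)=\frac{N_c\,s}{8\pi^2}F_{AB}(s),\qquad F_A\equiv F_{AA},
\end{equation}
and likewise $\wt F$.

Let the first bilinear have invariant mass squared $s_1$, couplings $f$ and spectral functions $F$. Let the second have $s_2$, $g$ and $G$. We put
\begin{equation}
\lambda=(s-s_1-s_2)^2-4s_1s_2,\quad n_i^2=\frac{\lambda}{4ss_i},\quad\omega^2=\frac{\lambda}{4s_1s_2},\quad
\hat n_i=\sqrt{1+n_i^2},\quad\hat\omega=\sqrt{1+\omega^2}.
\end{equation}
In the rest frame of $p$, the time and $z$ components are $\hat k_1=(\hat n_1,n_1)$ and $\hat k_2=(\hat n_2,-n_2)$. The longitudinal polarization vectors are $(n_1,\hat n_1)$ and $(-n_2,\hat n_2)$. Contracting these vectors gives the amplitudes in Table~\ref{amp}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}\hline\hline
states&$\A_t$&$\B_t$\\\hline
$0^+0^+$&$n_2f_Sg_L-tn_1f_Lg_S$&0\\
$0^+1^-$&$f_Sg_V\{\hat n_2,1,1\}$&$f_Lg_T\{\hat n_1,\hat\omega,\hat\omega\}$\\
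$0^+1^+$&0&$f_L\tilde g_T\{\omega,\omega\}$\\
$1^-1^+$&0&$f_V\tilde g_T\{\hat n_2,\hat n_2,\hat\omega,\hat\omega,1,1\}$\\
$1^-1^-$&0&$n_1f_Vg_T-tn_2f_Tg_V$, and twice each of\\
&&$n_2f_Vg_T-tn_1f_Tg_V,\ \ \omega f_Vg_T,\ \ \omega f_Tg_V$\\\hline\hline
\end{tabular}
\caption{The nonzero amplitudes of the spatial components of the currents for linear polarizations, up to phases. The remaining ones follow from $1\leftrightarrow2$.}\label{amp}
\end{table}

The sums of their squares are
\begin{align}
K_{\A_t}[F,G]={}&\Big\{F_S\big[(3+n_2^2)G_V+n_2^2G_L\big]+(1\leftrightarrow2)\Big\}-2t\,n_1n_2F_{SL}G_{SL},\label{KA}\\
K_{\B_t}[F,G]={}&\Big\{F_L\big[(3+2\omega^2+n_1^2)G_T+2\omega^2\wt G_T\big]\nonumber\\
&+F_V\big[(2\omega^2+n_1^2+2n_2^2)G_T+2(3+\omega^2+n_2^2)\wt G_T\big]+(1\leftrightarrow2)\Big\}\nonumber\\
&-6t\,n_1n_2F_{VT}G_{VT},\label{KB}
\end{align}
where $1\leftrightarrow2$ includes $F\leftrightarrow G$, and $K_{\wt O}[F,G]=K_O[\wt F,\wt G]$.

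Eq.~\eqref{fierz} combines $\A$ only with $\wt\B$, and $\wt\A$ only with $\B$. These do not interfere, because a scalar bilinear has no correlator with an axialvector or tensor bilinear. Thus $K_{\alpha\A+\beta\wt\B}=\alpha^2K_\A+\beta^2K_{\wt\B}$, and similarly for the other combination.

\paragraph{Spectral densities.}
The color factor is 12, the normalization of the current gives $\frac12$, and the polarization average gives $\frac13$. The two-body phase space contributes $\sqrt\lambda/(16\pi^2s)$. Eq.~\eqref{pair} then becomes our main result,
\begin{equation}\label{main}
\boxed{\ \rho_0+\rho_3=\frac{1}{512\pi^6s}\int ds_1ds_2\,s_1s_2\sqrt\lambda\,
\Big\{\frac12K_O[H,H]+\frac14K_{\sigma O}[H,H]+\frac14K_{\sigma\tau O}[Q,W]\Big\}\ }
\end{equation}
The integral runs over $\sqrt{s_1}+\sqrt{s_2}\le\sqrt s$. The terms of order $1$ and $a$ form $\rho_0$, and those of order $\qq$ and $a\qq$ form $\rho_3$. The sets $H$, $Q$ and $W$ are the heavy-light, heavy-heavy and light-light spectral functions. For the currents of Ref.~\cite{Wang13} the braces read
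\begin{align}
1^{--}:\quad&\tfrac12K_{\A_-}[H,H]+\tfrac1{16}\big(K_{\A_-}[\wt H,\wt H]+K_{\B_-}[H,H]+K_{\A_+}[Q,W]+K_{\B_+}[\wt Q,\wt W]\big),\nonumber\\
1^{-+}:\quad&\tfrac9{16}K_{\A_+}[H,H]+\tfrac1{16}\big(K_{\B_+}[\wt H,\wt H]+K_{\A_-}[\wt Q,\wt W]+K_{\B_-}[Q,W]\big).\label{explicit}
\end{align}

It remains to give $H$, $Q$ and $W$. In the following list, $s$ is the argument of the two-quark function, $x=m^2/s$ and $\bar x=1-x$. The Ward identities and charge conjugation imply
\begin{equation}\label{ward}
H_{SL}=\frac{\bar m}{\sqrt s}H_S,\quad H_L=\frac{\bar m^2}{s}H_S,\quad
\wt Q_{SL}=\frac{2\bar m}{\sqrt s}\wt Q_S,\quad\wt Q_L=\frac{4\bar m^2}{s}\wt Q_S,\quad Q_{SL}=Q_L=\wt Q_{VT}=0.
\end{equation}

The perturbative heavy-light functions satisfy $\wt H=H$. For $s>m^2$, with $\ell=\ln(\bar x/x)$,
\begin{align}
H_S&=\bar x^2\big\{1+a[U_H+3-(2-x)\ell+2L_\mu]\big\},\nonumber\\
H_V&=\tfrac13\bar x^2(2+x)\big\{1+a[U_H+\tfrac12(L_\mu-\ell)]\big\}-a\big[\tfrac12x\bar x^2\ell+\tfrac23I_0\big],\nonumber\\
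H_T&=\tfrac13\bar x^2(1+2x)\{1+aU_H\}-a\big[x\bar x^2\ell+\tfrac23(I_0-\tfrac16\bar x^3+xI_1)\big],\nonumber\\
H_{VT}&=\sqrt x\,\bar x^2\big\{1+a[U_H+\tfrac14L_\mu-\tfrac13(2+x)\ell]\big\}-\tfrac23a\sqrt x\,I_1,\label{H0}
\end{align}
where
\begin{gather}
U_H=\tfrac54+2\,{\rm Li}_2(x)+\ln x\ln\bar x-\tfrac12\ell-\frac{\ln x}{\bar x}-\tfrac12L_\mu,\nonumber\\
I_0=\tfrac12(1-x^2)+x\ln x,\qquad I_1=-\tfrac14\bar x(3-x)-\tfrac12\ln x .
\end{gather}

For the heavy-heavy functions, $s>4m^2$, and we put $v=\sqrt{1-4x}$, $r=\frac{1-v}{1+v}$, $L_v=-\ln r$:
\begin{align}
Q_S&=v^3\{1+a[U_Q+3-2vL_v+2L_\mu]\}+\tfrac12aj_2,\nonumber\\
\wt Q_S&=v\{1+a[U_Q+3+2L_\mu]\}+a[\tfrac12j_2-(1+v^2)L_v],\nonumber\\
Q_V&=\tfrac23v(1+2x)\{1+a[U_Q+\tfrac12(L_\mu-L_v/v)]\}+a[\tfrac13(j_2-2j_0)-2xL_v],\nonumber\\
\wt Q_V&=\tfrac23v^3\{1+a[U_Q+\tfrac12(L_\mu-vL_v)]\}+\tfrac13a[(1+2x)j_2-2j_0],\nonumber\\
Q_T&=\tfrac13v(1+8x)\{1+aU_Q\}+a[\tfrac16j_2-\tfrac23j_1-4xL_v],\nonumber\\
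\wt Q_T&=\tfrac13v^3\{1+aU_Q\}+a[\tfrac16j_2-\tfrac23j_1],\nonumber\\
Q_{VT}&=2\sqrt x\,v\{1+a[U_Q+\tfrac14L_\mu]\}+\tfrac13a\sqrt x\,[j_2-4(1+2x)L_v],\label{Q0}
\end{align}
where
\begin{gather}
U_Q=\frac{1+v^2}{v}\Big[4{\rm Li}_2(r)+2{\rm Li}_2(-r)-3L_v\ln(1+r)-2L_v\ln v\Big]+3\ln x-4\ln v+\frac{2+v^2}{v}L_v+2-\frac{L_\mu}{2},\nonumber\\
j_0=\tfrac12v(1+2x)-2x\bar xL_v,\qquad j_1=\tfrac13v(1+5x-6x^2)-2x(1-2x+2x^2)L_v,\nonumber\\
j_2=(1-4x+6x^2)L_v-\tfrac32v(1-2x).
\end{gather}

The perturbative light-light functions satisfy $\wt W=W$. With $L_s=\ln(\mu^2/s)$, the nonzero ones are
\begin{equation}\label{W0}
W_S=1+a(\tfrac{17}4+\tfrac32L_s),\qquad W_V=\tfrac23(1+\tfrac34a),\qquad W_T=\tfrac13\big[1+a(\tfrac7{12}-\tfrac12L_s)\big].
\end{equation}

Finally, let $\chi=-\frac{8\pi^2}{3}\qq(\mu)$, $\delta=\delta(s-m^2)$ and $\theta=\theta(s-m^2)$. The following condensate terms are to be added to $H$ and subtracted from $\wt H$:
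\begin{align}
H_S^{(3)}&=-\frac{m\chi}{s}\Big\{\big[1+a(\tfrac52+\tfrac34L_\mu)\big]\delta-\frac{3a}{2s}\theta\Big\},\nonumber\\
H_V^{(3)}&=\frac{m\chi}{s}\Big\{\big[1-a(\tfrac12+\tfrac34L_\mu)\big]\delta+\frac{ax}{2s}\theta\Big\},\nonumber\\
H_T^{(3)}&=\frac{m\chi}{s}\Big\{\big[1-a(\tfrac12+\tfrac54L_\mu)\big]\delta+\frac{a}{2s}\theta\Big\},\nonumber\\
H_{VT}^{(3)}&=\frac{\chi}{\sqrt s}\Big\{\big[1-a(\tfrac12+L_\mu)\big]\delta+\frac{a(2-x)}{2s}\theta\Big\}.\label{H3}
\end{align}
The only light-light condensate terms are
\begin{equation}\label{W3}
\sqrt s\,\wt W_{SL}=2\chi\,\delta(s),\qquad\sqrt s\,W_{VT}=2\chi\big\{(1-a)\delta(s)+a[1/s]_+\big\},
\end{equation}
where $\int ds\,[1/s]_+\,\varphi(s)=\int_0^\infty\frac{ds}{s}[\varphi(s)-\theta(\mu^2-s)\varphi(0)]$. In Eq.~\eqref{main}, the product $s_2n_2$ supplies the factor $\sqrt{s_2}$.

With the terms $\rho_{d\ge4}$ of Refs.~\cite{Wang13,Wang21}, the sum rules for the mass $M$ and the pole residue $\lambda_Y$ are
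\begin{equation}\label{SR}
N_j=\int_{4m^2}^{s_0}ds\,s^j\,(\rho_0+\rho_3+\rho_{d\ge4})\,e^{-s/T^2},\qquad
\lambda_Y^2e^{-M^2/T^2}=N_0,\qquad M^2=\frac{N_1}{N_0}.
\end{equation}
To use the $\overline{MS}$ mass, one replaces $m$ by $\bar m$ and adds $a(1+\frac34L_\mu)\,m\,\partial/\partial m$ of the LO $\rho_0+\rho_3$. The replacement $\qq\to\langle\bar ss\rangle$ gives the corrections for $c\bar cs\bar s$, up to $\mathcal{O}(\alpha_sm_s)$ terms and annihilation diagrams.

\section{Numerical results and discussions}

For the currents $J[\A_t]$ we write, with the pole mass and $y=4m^2/s$,
\begin{equation}\label{param}
\rho_0=\frac{s^4\phi_0^t(y)}{73728\pi^6}\Big[1+a\Big(k_0^t+\frac34L_\mu\Big)\Big],\qquad
\rho_3=-\frac{m\qq s^2\phi_3(y)}{384\pi^4}\Big[\frac{1+t}{2}+ak_3^t\Big].
\end{equation}
We first give three analytic checks and consequences. The phase-space integrals they require follow, at $s=1$, from
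\begin{equation}\label{beta}
\int ds_1ds_2\,s_1^{\alpha-1}s_2^{\beta-1}\lambda^{\nu-1/2}
=\frac{\Gamma(2\nu)\Gamma(\alpha)\Gamma(\alpha+\nu)\Gamma(\beta)\Gamma(\beta+\nu)}{\Gamma(\nu)\Gamma(\alpha+\beta+\nu)\Gamma(\alpha+\beta+2\nu)}
\end{equation}
and its derivatives.

\paragraph{Leading order.}
At $a=0$, each pairing must give the whole spectral density. The third pairing gives
\begin{align}
\int_0^1dy\,y^{n-1}\phi_0^t&=\frac{288\,B(n,\frac52)\,[2(n+3)(n+5)-tn]}{(n+2)(n+3)^2(n+4)^2(n+5)(n+6)},\nonumber\\
\int_0^1dy\,y^{n-1}\phi_3&=\frac{24\,B(n,\frac32)}{(n+1)(n+2)(n+3)(n+4)},\label{mellin}
\end{align}
where $B$ is the Euler beta function. The Feynman-parameter integrals for $\rho_0$ and $\rho_3$ in Ref.~\cite{Wang13} have exactly these moments at $m_s=0$. Here the term $3\overline m_c^2$ in the $\rho_0$ of that paper is read as $3\overline m_c^4$, as its dimension requires.

\paragraph{Scale dependence.}
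The scalar, vector and tensor bilinears have logarithmic derivatives $\frac34a$, $0$ and $-\frac14a$ with respect to $\mu^2$. Let $\hat\gamma$ multiply $\A,\wt\A$ by $\frac34$ and $\B,\wt\B$ by $-\frac14$. The color-antitriplet part of $dJ/d\ln\mu^2$ is then given by the matrix
\begin{equation}
a\big(\tfrac12\hat\gamma+\tfrac14\sigma\hat\gamma\sigma+\tfrac14\tau\sigma\hat\gamma\sigma\tau\big).
\end{equation}
Eq.~\eqref{fierz} gives $\sigma\hat\gamma\sigma\A_t=\frac t4\wt\B_t$ and $\sigma\hat\gamma\sigma\B_t=\frac12\B_t+\frac{3t}4\wt\A_t$. By Eq.~\eqref{tau}, the off-diagonal terms cancel between the last two pairings. The currents also mix with sextet currents, but their LO correlators with $J$ vanish in dimensions 0 and 3 by color orthogonality. Hence
\begin{equation}\label{RG}
\frac{d(\rho_0+\rho_3)}{d\ln\mu^2}=2\gamma_J(\rho_0+\rho_3)+\mathcal{O}(\alpha_s^2),\qquad
\gamma_{\A}=\gamma_{\wt\A}=\frac{\alpha_s}{2\pi},\qquad\gamma_\B=\gamma_{\wt\B}=\frac{\alpha_s}{6\pi}.
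\end{equation}
It follows that $k_0^t$ and $k_3^t$ do not depend on $\mu$. Since $\gamma_J$ does not depend on $s$, the ratio $N_1/N_0$ formed from these terms is independent of $\mu$ through $\mathcal{O}(\alpha_s)$, for every $s_0$ and $T^2$.

Anomalous dimensions are unchanged by chiral rotations of the quark fields, so we can compare with the axialvector calculation of Ref.~\cite{Wu}. Projecting its Eq.~(4.4) on the antitriplet diquark currents $J_5-J_6$ and $J_7-J_8$ gives $d\ln Z/d\ln\mu^2=-\alpha_s/2\pi$ and $-\alpha_s/6\pi$. Both agree with Eq.~\eqref{RG}. Treating the diquarks as two independent mesons would instead give $\gamma_\A=\alpha_s/\pi$ and $\gamma_\B=-\alpha_s/3\pi$.

\paragraph{Large $s$.}
For $m\to0$, the kernels $K_\A$ and $K_\B$ integrate to $1+a(\frac{31}4+\frac32L_s)$ and $3[1+a(\frac1{12}-\frac12L_s)]$, in units of $s^4/(73728\pi^6)$. Therefore
\begin{equation}
\rho_0^{\A}\to\frac{s^4}{73728\pi^6}\Big[1+\frac{\alpha_s}{\pi}\Big(\frac{13}2+L_s\Big)\Big],\qquad
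\rho_0^{\B}\to\frac{s^4}{24576\pi^6}\Big[1+\frac{\alpha_s}{\pi}\Big(\frac{71}{18}+\frac{L_s}3\Big)\Big].
\end{equation}
For the condensate, take $\mu^2=s$ and units of $-\bar m\qq s^2/(384\pi^4)$. The heavy-light kernels $K_{\A_+}$, $K_{\A_-}$, $K_{\B_+}$, $K_{\B_-}$ integrate to $1+\frac94a$, $-\frac{41}8a$, $-3-\frac{19}6a$, $-\frac{61}{24}a$. The third pairing gives $1+2a$ for $\A_+$ and zero for $\A_-$. Eq.~\eqref{explicit} then yields
\begin{equation}
\rho_3^{\A_+}\to-\frac{\bar m\qq s^2}{384\pi^4}\Big[1+\frac{\alpha_s}{\pi}\Big(\frac{377}{144}+L_s\Big)\Big],\qquad
\rho_3^{\A_-}\to\frac{461}{144}\,\frac{\alpha_s}{\pi}\,\frac{\bar m\qq s^2}{384\pi^4}.
\end{equation}
All logarithms of $m$ cancel, as the operator product expansion requires. In the $1^{--}$ channel the LO quark condensate term vanishes, so the present result is its leading contribution.

\paragraph{Size of the corrections.}
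The numbers in the rest of this section are estimates, obtained by hand with low-order quadrature. For the heavy-light pairings we use Gauss-Jacobi rules in $\sqrt{s_i}-m$, with the threshold powers as weights, three nodes in the outer integral and two in the inner one. For the third pairing we use the trapezoidal rule with endpoint correction in $(\sqrt{s_1}/m-2)^{1/2}$, with step $\frac14$. At LO these rules reproduce the functions defined by Eq.~\eqref{mellin} within $3\%$, and this error largely cancels in the ratios $k$. The results are shown in Table~\ref{K}. We estimate their uncertainty as $\pm0.1$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|cccc|}\hline\hline
$\sqrt s/m$&$\phi_0^-$&$\phi_0^+$&$\phi_3$&$k_0^-$&$k_0^+$&$k_3^-$&$k_3^+$\\\hline
3&0.0129&0.0121&0.038&11.9&11.6&$-0.2$&6.2\\
4&0.108&0.101&0.170&8.4&8.2&$-0.9$&3.3\\
5&0.250&0.235&0.314&6.6&6.5&$-1.3$&1.7\\\hline\hline
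\end{tabular}
\caption{The LO functions and the NLO coefficients of Eq.~\eqref{param}.}\label{K}
\end{table}

With the pole mass, the correction to $\rho_0$ is of order $100\%$, so we pass to the $\overline{MS}$ mass. To isolate the new terms, we keep the central inputs and the evolution formulae of Ref.~\cite{Wang13}, with $n_f=4$:
\begin{gather}
\bar m(\bar m)=1.275\,{\rm GeV},\qquad\Lambda_{\rm QCD}=296\,{\rm MeV},\qquad\qq(1\,{\rm GeV})=-(0.24\,{\rm GeV})^3,\nonumber\\
T^2=3.4\,{\rm GeV}^2,\qquad\sqrt{s_0}=5.0\,{\rm GeV}.
\end{gather}
We represent each $k$ by a quadratic in $\ln(\sqrt s/m-2)$ and integrate with Simpson's rule in steps of $3\,\rm{GeV}^2$.

Table~\ref{scale} shows the mass $M_0=\sqrt{N_1/N_0}$ formed from $\rho_0$ alone. At LO it drifts by $0.11\,\rm{GeV}$. At NLO it is constant within our accuracy of about $0.01\,\rm{GeV}$, in accordance with Eq.~\eqref{RG}. The energy scale formula selects $\mu=3\,\rm{GeV}$, where the correction is the largest of the three and lowers the spectral density mainly at small $s$.

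\begin{table}[ht]
\centering
\begin{tabular}{|c|cc|c|cc|}\hline\hline
$\mu$ (GeV)&$\alpha_s$&$\bar m$ (GeV)&change of $N_0$&$M_0^{\rm LO}$ (GeV)&$M_0^{\rm NLO}$ (GeV)\\\hline
1.5&0.352&1.216&$+17\%$&4.45&4.52\\
2.0&0.303&1.133&$-10\%$&4.39&4.52\\
3.0&0.255&1.042&$-28\%$&4.34&4.52\\\hline\hline
\end{tabular}
\caption{The scale dependence of the perturbative part of the $1^{--}$ sum rule.}\label{scale}
\end{table}

\paragraph{Masses.}
To first order, the new terms change the mass in the full sum rule by
\begin{equation}
\delta M=\frac{\delta N_1-M^2\,\delta N_0}{2MN_0}.
\end{equation}
We take $M$ and $N_0=\lambda_Y^2e^{-M^2/T^2}$ from the central $c\bar cu\bar d$ values of Ref.~\cite{Wang13}, which include the condensates up to dimension 10. The shifts at $\mu=3\,\rm{GeV}$ are shown in Table~\ref{shift}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cc|cc|c|}\hline\hline
$J^{PC}$&$M$ (GeV) \cite{Wang13}&$N_0$&$\delta N_0$&$\delta N_1$&$M+\delta M$ (GeV)\\\hline
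$1^{--}$&$4.66^{+0.17}_{-0.10}$&7.3&$-3.1$&$-45$&$\approx5.0$\\
$1^{-+}$&$4.57^{+0.12}_{-0.08}$&8.4&$-4.2$&$-60$&$\approx4.9$\\\hline\hline
\end{tabular}
\caption{The effect of the corrections to $\rho_0+\rho_3$ at fixed $s_0$ and $T^2$. The unit of $N_j$ is $10^{-6}\,{\rm GeV}^{10+2j}$.}\label{shift}
\end{table}

The shifts are $(0.3-0.4)\,\rm{GeV}$, about two to three times the quoted upper uncertainties. They move the prediction further from the $Z_c(4020)$, $Z_c(4025)$ and $Y(4360)$, and so reinforce the conclusion of Ref.~\cite{Wang13} that these states are not described by the $C-C\gamma_\mu$ currents. They also show that the agreement with the $Y(4660)$ is not stable under the corrections calculated here.

The last column of Table~\ref{shift} should not be read as a new mass determination. The shifted values lie close to $\sqrt{s_0}$, so the Borel window and the threshold have to be chosen again. Moreover, $\rho_{d\ge4}$ is still of LO, and its corrections may compensate part of the shift. For orientation, rescaling $\rho_{d\ge4}$ by $30\%$ changes the $1^{--}$ mass by about $0.13\,\rm{GeV}$.

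\section{Conclusion}

We have extended the QCD sum rules for eight vector hidden-charm tetraquark currents to $\mathcal{O}(\alpha_s)$ in the perturbative term and in the quark condensate term, without assuming factorization. The result is Eq.~\eqref{main}, whose integrand is given in closed form. It reproduces the known LO spectral densities and anomalous dimensions, and it removes the $\mathcal{O}(\alpha_s)$ scale dependence that these terms induce in the mass. For the $C-C\gamma_\mu$ type currents, the estimated effect exceeds the uncertainties assigned at LO. A firm sum rule test of the $Y(4660)$ assignment still requires the corrections to the mixed and four-quark condensates. Eq.~\eqref{pair} uses only color conservation, so the same two-quark functions also apply to other local tetraquark and pentaquark currents without derivatives.

\section*{Appendix}

Here we derive Eqs.~\eqref{H0}--\eqref{W3}. We use $d=4-2\epsilon$, the Feynman gauge, and units in which the two-quark momentum has $q^2=1$. The structures $S,V,T$ correspond to $\Gamma=1,\slashed e,\slashed e\slashed q$, averaged over unit spacelike vectors $e$ with $e\cdot q=0$. The antiquark and quark have masses $m_1$ and $m_2$, and the tilde amounts to $m_1\to-m_1$.

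\paragraph{Perturbative terms.}
The Born terms are $F^{(0)}=|\mathbf{p}_1|\,B$, where $\mathbf{p}_1$ is the momentum in the rest frame of $q$. With $m_\pm=m_2\pm m_1$,
\begin{align}
B_S&=2(1-m_+^2),&B_V&=\tfrac23(1-m_-^2)(2+m_+^2),\nonumber\\
B_{VT}&=2m_+(1-m_-^2),&B_T&=\tfrac23(1-m_-^2)(1+2m_+^2).
\end{align}

For a real gluon of momentum $k$, put $\alpha=2p_1\cdot k$, $\beta=2p_2\cdot k$ and $j=2p_2/\beta-2p_1/\alpha$. The amplitude is
\begin{equation}
\bar v(p_1)\Big[(j\cdot\varepsilon)\Gamma+\frac{\Gamma\slashed k\slashed\varepsilon}{\beta}+\frac{\slashed k\slashed\varepsilon\,\Gamma}{\alpha}\Big]u(p_2).
\end{equation}
Its contribution to $F$ is $\frac a8\int d\alpha\,d\beta\,(-j^2B+R)$. With $h_1=1+\beta/\alpha$, $h_2=1+\alpha/\beta$ and $h=h_1+h_2$, the traces give
\begin{align}
R_S&=4h,&R_T&=\tfrac43\big[h-4(\alpha+\beta)+2m_+m_-(h_1-h_2)\big],\nonumber\\
R_V&=\tfrac43\big[(2+m_-^2)h-4\big],&R_{VT}&=4m_2(h_1-\tfrac13h_2)+4m_1(h_2-\tfrac13h_1).
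\end{align}

For the virtual gluon, put $\bar\xi=1-\xi$, $P=\xi p_2-\bar\xi p_1$ and $D=P^2=\xi m_2^2+\bar\xi m_1^2-\xi\bar\xi$. Apart from a multiple of $\Gamma$ that is the same for all structures, the $\overline{MS}$ vertex correction is
\begin{equation}
\frac a4\int_0^1d\xi\Big\{\frac{2(\xi m_2\Gamma\slashed q-\bar\xi m_1\slashed q\Gamma)}{D}-\frac{\gamma^\rho\slashed P\Gamma\slashed P\gamma_\rho}{2D}
+\Big[\frac{\eta^2}{4}\Big(1-\ln\frac D{\mu^2}\Big)-\eta\Big]\Gamma\Big\},
\end{equation}
where $\eta=4,2,0$ for $S,V,T$. Between on-shell spinors, its real part is $\frac a4z_S$, $\frac a4(z_V\slashed e+z_M\slashed e\slashed q)$ and $\frac a2z_M\slashed e$, respectively, with
\begin{equation}
\begin{array}{c|ccc}
(m_1,m_2)&z_S-4L_\mu&z_V-L_\mu&z_M\\\hline
(0,m)&6-(4-2x)\ell&-\ell&-\sqrt x\,\ell\\
(m,m)&6-4vL_v&-L_v/v&-2\sqrt x\,L_v/v\\
(-m,m)&6-2(1+v^2)L_v/v&-vL_v&0
\end{array}
\end{equation}

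The common virtual part and the $j^2$ term combine into an infrared finite factor $U$, which depends only on $m_1^2$, $m_2^2$ and $\mu$. The coefficient of $a$ in $F$ is thus $UF^{(0)}+\frac18\int R$ plus, for $S,V,T,VT$ in turn,
\begin{equation}
\tfrac12z_SF_S^{(0)},\qquad\tfrac12\big(z_VF_V^{(0)}+z_MF_{VT}^{(0)}\big),\qquad z_MF_{VT}^{(0)},\qquad
\tfrac14\big[z_VF_{VT}^{(0)}+z_M(F_T^{(0)}+2F_V^{(0)})\big].
\end{equation}
For equal masses, the integrals of $1$, $\alpha+\beta$ and $h$ over the Dalitz region are $j_0$, $j_1$ and $j_2$. For $m_1\to0$ we absorb $\frac18\int R_S/F_S^{(0)}$ into $U$. The remainders $R-R_SB/B_S$ for $V,T,VT$ are then
\begin{equation}
-\tfrac{16}3,\qquad-\tfrac{16}3(\alpha+\beta+xh_2),\qquad-\tfrac{16}3\sqrt x\,h_2 ,
\end{equation}
and have no collinear singularity. The region is $0<\beta<\bar x$, $0<\alpha<\beta(\bar x-\beta)/(x+\beta)$. The integrals of $1$, $h_2$ and $\alpha+\beta$ over it are $I_0$, $I_1$ and $I_0-\frac16\bar x^3$.

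One known channel fixes $U$ in each case. We take from the literature the heavy-light scalar function \cite{Broadhurst} and the equal-mass pseudoscalar function \cite{DG}, which are the expressions $H_S$ and $\wt Q_S$ in Eqs.~\eqref{H0} and \eqref{Q0}. They determine $U_H$ and $U_Q$, and all other lines follow. The limit $m\to0$ gives Eq.~\eqref{W0}. The resulting $H_V$, $Q_S$, $Q_V$ and $\wt Q_V$ reproduce the known expressions \cite{DG}. The diagonal tensor correlators with massive quarks were calculated earlier in Refs.~\cite{Tensor}; we have compared our tensor functions with known results only in the massless limit.

\paragraph{Condensate terms.}
At tree level the heavy-light correlator is proportional to ${\rm Tr}[\Gamma(\slashed q+m)\bar\Gamma']/(m^2-q^2)$. Put $\Delta=1/\epsilon+L_\mu$, $\Lambda=\ln(1-q^2/m^2)$, $b=-1-x\Lambda$ and $D_l=(q+l)^2-m^2$. With the $\overline{MS}$ measure $d^dl/(i\pi^{d/2})$, the required integrals are
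\begin{gather}
\int\frac{\{1,\ l^\mu\}}{l^2D_l}=\Big\{\Delta+2-\bar x\Lambda,\ -\frac{q^\mu}2(\Delta+2-x-\bar x^2\Lambda)\Big\},\qquad
\int\frac{\{1,\ l^\mu\}}{l^4D_l}=\Big\{\frac{(1+x)\Lambda-\Delta}{\bar x},\ bq^\mu\Big\},\nonumber\\
\int\frac{l^\mu l^\nu}{l^4D_l}=\frac{g^{\mu\nu}}4\big[\Delta+3+\bar x(b-\Lambda)\big]-q^\mu q^\nu\big(\tfrac12+\bar xb\big).
\end{gather}
All corrections below are in units of $a/4$.

A gluon between a soft quark and the heavy line replaces $\Gamma$ by $\int\gamma^\rho\slashed l\,\Gamma(\slashed q+\slashed l+m)\gamma_\rho/(l^4D_l)$. This gives
\begin{equation}
1\to4\Delta+2-4\Lambda-2mb\,\slashed q,\qquad
\slashed e\to[\Delta-1-x-(1+x^2)\Lambda]\slashed e,\qquad\slashed e\slashed q\to2mb\,\slashed e,
\end{equation}
and likewise at the other vertex. A gluon between the two soft quarks replaces the heavy propagator by $d\int(\slashed q+\slashed l+m)/(l^4D_l)$. Together with the heavy-quark self-energy, with the mass subtracted on shell, it corrects the $m$ and $\slashed q$ terms of the propagator by the relative amounts
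\begin{equation}
-5\Delta+2+2(1+x)\Lambda,\qquad-5\Delta-3+5x+(5-6x+5x^2)\Lambda .
\end{equation}
The total relative corrections are
\begin{align}
S:&\quad3\Delta+10-6\bar x\Lambda,&V:&\quad-3\Delta-2x+2x\bar x\Lambda,\nonumber\\
T:&\quad-5\Delta-2+2\bar x\Lambda,&VT:&\quad-4\Delta-4+2x+2(2-x)\bar x\Lambda.\label{tot}
\end{align}
The poles are exactly those removed by renormalization: $3$, $0$ or $-1$ for each scalar, vector or tensor bilinear, and $-3$ for $\qq$. Setting $\Delta\to L_\mu$ and taking the discontinuity gives Eq.~\eqref{H3}. The same calculation gives $6x(1-\bar x\Lambda)$ for $SL$, in agreement with the Ward identity \eqref{ward}.

For $m\to0$, the $SL$ correction vanishes and the $VT$ correction becomes $4\ln(-q^2/\mu^2)-4$. Adding the condensates of the two light quarks gives Eq.~\eqref{W3}. The $S$ and $V$ entries of Eq.~\eqref{tot} and the massless $VT$ limit agree with Refs.~\cite{JL}, \cite{Gel} and \cite{JM}, respectively.

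\end{document}
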